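\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{ch}{}[subsection]

\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\del}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\cat}{\mathsf{LScat}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{Ext}
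\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}

\title[Support varieties and Koszul cycles]{Cohomological support varieties and products of Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs, Grifo, and Pollitz bounded from below the dimension of the cohomological support variety of a complex over a local ring, using the depth and the Loewy length of the ring. We give an elementary proof of their theorem. One long exact sequence shows that a support variety of codimension $c$ produces a nonzero product of $c$ Koszul cycles, and the bounds are read off from this product. The same product recovers their estimates involving Lusternik-Schnirelmann category and levels. Together with the existence of big Cohen-Macaulay modules, it also proves their conjecture that the origin is a support variety only over complete intersection rings.
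\end{abstract}

\maketitle

\section*{Introduction}

Cohomological support varieties translate the asymptotic homological algebra of a local ring into geometry. Avramov defined them for modules over complete intersections \cite{Avramov:1989}, and through the work of Jorgensen \cite{Jorgensen} and Pollitz \cite{Pollitz:2019,Pollitz:2021} they are available for complexes over any noetherian local ring $R$. Write $\widehat{R}=Q/I$, with $(Q,\m,k)$ regular and $I\subseteq\m^2$. Let $\varepsilon_1(R)$ be the dimension of $Q$, and $\varepsilon_2(R)=n$ the minimal number of generators of $I$. A bounded complex $M$ of finitely generated $R$-modules then determines a closed cone
\[
\V_R(M)\subseteq\mathbb{A}^n_k\,.
\]

Over a complete intersection every closed cone arises in this way \cite{Bergh}. Briggs, Grifo, and Pollitz discovered that over other rings small cones can be forbidden. Their main result \cite[Theorem~A]{BGP:2024} is the following, in which $\ell\ell_R(R)$ is the least $l$ with $\m^lR=0$.

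\begin{introthm}\label{thmA}
Let $R$ be a local ring, and let $M$ be a bounded complex of finitely generated $R$-modules that is not acyclic. Then
\[
\dim\V_R(M)\ges\varepsilon_2(R)-\varepsilon_1(R)+\depth(R)\,,
\]
and equality forces $R$ to be complete intersection. When $R$ is artinian one also has
\[
\dim\V_R(M)\ges\varepsilon_2(R)-\ell\ell_R(R)+1\,.
\]
\end{introthm}

The proof in \cite{BGP:2024} has three stages. The codimension of $\V_R(M)$ is bounded by a level in a derived category, using the BGG correspondence and the dg new intersection theorem of \cite{ABIM}. That level is bounded using the Lusternik-Schnirelmann (LS) category of a minimal model of $R$. Finally, results of B{\o}gvad and Halperin \cite{Bogvad/Halperin} compare the LS category with the invariants in the statement. Kekkou, Letz, and Stephan have since shown how to avoid the BGG correspondence in the first stage, by means of a theory of regular sequences in triangulated categories \cite[Section~8]{KLS}.

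The proof given here needs none of the three stages. The generators of $I$ determine cycles $z_1,\ldots,z_n$ of degree one in the Koszul complex of $R$. Let $c$ be the codimension of $\V_R(M)$. A long exact sequence shows that, for general generators,
\[
z_1\cdots z_c\neq0\,,
\]
even after factoring out a maximal regular sequence of minimal generators of $\m R$. The product then lies in an exterior algebra on $g=\varepsilon_1(R)-\depth(R)$ variables, so $c\les g$. Its coefficients lie in $\m^c$, so $\m^cR\neq0$. If $c=g$ its only coefficient is a determinant, and the nonvanishing of that determinant is Wiebe's classical criterion for a complete intersection \cite{Wiebe}. We include a short proof of the criterion, so that Theorem~\ref{thmA} depends only on the definition of $\V_R(M)$ and on basic commutative algebra.

The tools themselves are old. Exact sequences of the kind we use go back to Tate \cite{Tate} and Gulliksen \cite{Gulliksen}, and general linear sections of support varieties to Avramov \cite{Avramov:1989}. Products of Koszul cycles were used to detect complete intersections by Assmus \cite{Assmus}, Wiebe \cite{Wiebe}, and Bruns \cite{Bruns}. For a pair of nested complete intersections, Kustin and \c{S}ega showed that such a product generates the cohomology of the dual Tate complex \cite[proof of Proposition~4.2]{Kustin/Sega}. Our observation is that any complex with small support forces such a product to be nonzero.

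This observation also leads to a new bound.

\begin{introthm}\label{thmB}
With $R$ and $M$ as in Theorem~\ref{thmA},
\[
\dim\V_R(M)\ges\varepsilon_2(R)-\varepsilon_1(R)+\dim(R)\,.
\]
In particular, if $\V_R(M)$ is the origin then $R$ is complete intersection.
\end{introthm}

The inequality was known for Cohen-Macaulay rings \cite[Corollary~2.8]{BGP:2024} and for rings defined by monomials \cite{BGP:2025}, and the last assertion is the open implication in \cite[Conjecture~5.1]{BGP:2025}. Unlike Theorem~\ref{thmA}, this result relies on a deep theorem, the existence of big Cohen-Macaulay modules.

Section~\ref{s_background} sets up an explicit complex that computes $\V_R(M)$, and Section~\ref{s_bounds} proves Theorem~\ref{thmA}. The remaining sections are supplements, not needed for that proof. In Section~\ref{s_cat} we recover the finer bounds on $\dim\V_R(M)$ from \cite[Section~2]{BGP:2024}, and in Section~\ref{s_realizability} we prove Theorem~\ref{thmB}.

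\section{Notation and background}\label{s_background}

\subsection{Fixed notation}\label{s_notation}
Let $R$ and $M$ be as in Theorem~\ref{thmA}. The variety $\V_R(M)$ is defined after completing, and completion preserves the other invariants in Theorems~\ref{thmA} and~\ref{thmB}. We therefore take $R=Q/I$, where $(Q,\m,k)$ is a complete regular local ring and $I\subseteq\m^2$ has minimal generators $f_1,\ldots,f_n$. Set
\[
r\coloneqq\dim Q\quad\text{and}\quad g\coloneqq r-\depth(R)\,.
\]
Using prime avoidance, choose generators $x_1,\ldots,x_r$ of $\m$ such that $x_{g+1},\ldots,x_r$ is a regular sequence on $R$. Write $f_i=\sum_ja_{ij}x_j$ with $a_{ij}\in\m$.

We work with two Koszul complexes, viewed as differential graded (dg) algebras:
\[
E\coloneqq Q[e_1,\ldots,e_n\mid\del e_i=f_i]\quad\text{and}\quad K\coloneqq Q[t_1,\ldots,t_r\mid\del t_j=x_j]\,.
\]
The elements
\[
z_i\coloneqq a_{i1}t_1+\cdots+a_{ir}t_r
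\]
satisfy $\del z_i=f_i$, so they become cycles in $K^R\coloneqq K\otimes_QR$. Finally, consider the dg $K^R$-module
\[
N\coloneqq\Hom_Q(K,M)\cong\shift^{-r}K\otimes_QM\,.
\]
It is finitely generated over $Q$, and $\HH(N)\neq0$ by Nakayama's lemma.

\subsection{Twisted complexes}
Let $\chi_1,\ldots,\chi_n$ be variables of homological degree $-2$. For a dg $K^R$-module $L$ and $0\les j\les n$, set
\[
C_j(L)\coloneqq L[\![\chi_1,\ldots,\chi_j]\!]\quad\text{with differential}\quad d_j\coloneqq\del+\chi_1z_1+\cdots+\chi_jz_j\,.
\]
In each degree this consists of the homogeneous power series of that degree; these are polynomials when $L$ is bounded. One has $d_j^2=0$ because the $z_i$ are cycles that anticommute and square to zero. Both the definition and the two facts below apply equally to cycles of degree one in any strictly graded-commutative dg algebra.

\begin{ch}
Multiplication by $\chi_j$ is injective on $C_j=C_j(L)$, with cokernel $C_{j-1}$. A cycle $v$ of $C_{j-1}$, viewed as an element of $C_j$, satisfies $d_jv=\chi_jz_jv$. The connecting map is thus multiplication by $z_j$, and we obtain an exact sequence
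\begin{equation}\label{e_les}
\cdots\longrightarrow\HH_{i-1}(C_j)\longrightarrow\HH_{i-1}(C_{j-1})\xrightarrow{\ z_j\ }\HH_i(C_j)\xrightarrow{\ \chi_j\ }\HH_{i-2}(C_j)\longrightarrow\cdots
\end{equation}
\end{ch}

\begin{ch}\label{c_quism}
The functor $C_j$ preserves quasi-isomorphisms. Since it commutes with mapping cones, it is enough to check that $C_j(L)$ is acyclic when $L$ is. If a cycle of $C_j(L)$ has order $p$ in the variables $\chi_i$, then the coefficients of its terms of order $p$ are cycles, hence boundaries, of $L$. Subtracting the boundary of a suitable form of order $p$ therefore raises the order. Repeating this yields a series whose boundary is the given cycle.
\end{ch}

\subsection{Cohomological support}
We recall the definition of $\V_R(M)$ using the resolution of Avramov and Buchweitz \cite[Section~2]{Avramov/Buchweitz}.

\begin{ch}\label{c_support}
Adjoin divided power variables of degree two to form
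\[
T\coloneqq(E\otimes_QK)\langle y_1,\ldots,y_n\mid\del y_i=e_i-z_i\rangle\,.
\]
Taking the cycles $e_i-z_i$ as exterior variables in place of the $e_i$ exhibits $T$ as the tensor product of $K$ with $n$ copies of $Q\langle u,y\mid\del u=0,\ \del y=u\rangle\simeq Q$. Hence $T$ is a semifree resolution of $k$ over $E$. The cohomology operator $\chi_i$ is the chain map of $T$ that lowers by one the exponent of $y_i$ in each divided monomial $y^{(\alpha)}$, and the differential of $T$ is $\del^{E\otimes K}+\sum_i(e_i-z_i)\chi_i$. For any dg $E$-module $L$, the assignment $\varphi\mapsto\sum_\alpha\varphi(-\cdot y^{(\alpha)})\chi^\alpha$ is therefore an isomorphism
\begin{equation}\label{e_hom}
\Hom_E(T,L)\cong C_n(\Hom_Q(K,L))\,.
\end{equation}
The right side is formed with the cycles $z_i-e_i$ of $E\otimes_QK$, which acts on $\Hom_Q(K,L)=\Hom_E(E\otimes_QK,L)$ by $(a\psi)(b)=(-1)^{|a||\psi|}\psi(ab)$.

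The $e_i$ act as zero on $M$, and so
\[
\Ext_E(k,M)=\HH(C_n(N))\,.
\]
This module is finitely generated over $Q[\chi_1,\ldots,\chi_n]$, as $C_n(N)$ is, and it is annihilated by $\m$, as $k$ is. Its support over $\cS\coloneqq k[\chi_1,\ldots,\chi_n]$ is the \textbf{cohomological support variety} $\V_R(M)$. From now on we write
\[
c\coloneqq\codim\V_R(M)=n-\dim\V_R(M)\,.
\]
\end{ch}

\begin{ch}\label{c_infinite}
The completion $Q'$ of $Q[w]_{\m Q[w]}$ is flat over $Q$, with maximal ideal $\m Q'$ and residue field $k(w)$. Applying $Q'\otimes_Q-$ to all of our data replaces $\HH(C_n(N))$ by $k(w)\otimes_k\HH(C_n(N))$, and so does not change $c$. Nor does it change $n$, $r$, or the depth, dimension, Loewy length, and complete intersection property of $R$. We may and do assume that $k$ is infinite.
\end{ch}

\section{Lower bounds from Koszul cycles}\label{s_bounds}

All of our bounds come from the following statement about the product
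\[
\omega\coloneqq z_1\cdots z_c\,.
\]
Note that $\omega$ is a cycle of $C_c(K^R)$, since $z_i\omega=0$ for $i\les c$.

\begin{proposition}\label{p_key}
For a suitable choice of $f_1,\ldots,f_n$, there is a cycle $v\in N$ such that $\omega v$ is not a boundary in $C_c(N)$. Consequently, $\omega$ is not a boundary in $C_c(K^R)$.
\end{proposition}

\begin{proof}
Write $C_j=C_j(N)$, and view it as a finitely generated module over $Q[\chi_1,\ldots,\chi_n]$ on which $\chi_{j+1},\ldots,\chi_n$ act as zero. Localizing \eqref{e_les} gives
\[
\varnothing\neq\supp\HH(N)=\supp\HH(C_0)\subseteq\supp\HH(C_1)\subseteq\cdots\subseteq\supp\HH(C_n)\,.
\]
In particular $\HH(C_n)$ is a nonzero $\cS$-module, of dimension $n-c$. As $k$ is infinite, it has a system of parameters consisting of linear forms. Any linear change of the variables $\chi_i$ lifts to $Q$, and making the dual change of the $f_i$ and the $z_i$ leaves $\sum\chi_iz_i$, and hence $C_n$, unchanged. So we may assume that the parameters are $\chi_{c+1},\ldots,\chi_n$. They annihilate $\HH(C_c)$, whose support is therefore the single point $(\m,\chi_1,\ldots,\chi_n)$. Thus $\HH(C_c)$ is nonzero of finite length, and there is a least integer $s$ with $\HH_s(C_c)\neq0$.

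Suppose that the lowest homology of $C_j$ sits in degree $p$. For $i\les p$ the outer terms of \eqref{e_les} vanish, so $z_j\colon\HH_{i-1}(C_{j-1})\to\HH_i(C_j)$ is bijective. Hence the lowest homology of $C_{j-1}$ sits in degree $p-1$. Descending from $j=c$ we get isomorphisms
\[
\HH_{s-c}(N)\xrightarrow{\ z_1\ }\HH_{s-c+1}(C_1)\xrightarrow{\ z_2\ }\cdots\xrightarrow{\ z_c\ }\HH_s(C_c)\neq0\,.
\]
Their composite is multiplication by $\pm\omega$, which provides $v$. Finally, an equation $\omega=d_c(b)$ in $C_c(K^R)$ would give $\omega v=d_c(bv)$ in $C_c(N)$.
\end{proof}

We keep these generators for the rest of the paper. The case of equality in Theorem~\ref{thmA} uses Wiebe's criterion \cite{Wiebe}; see also \cite[Section~2.3]{Bruns/Herzog}. The proof below is a version of the classical one.

\begin{lemma}[Wiebe]\label{l_wiebe}
Let $P$ be a regular local ring of dimension $g$, with maximal ideal $\n=(x_1,\ldots,x_g)$. Let $J$ be an ideal containing elements $h_i=\sum_jb_{ij}x_j$ for $1\les i\les g$. If $\det(b_{ij})\notin J$, then $J$ is generated by a regular sequence.
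\end{lemma}

\begin{proof}
By Krull's intersection theorem, $\det(b_{ij})\notin J+\n^s$ for some $s\ges1$. Successively choose $h_i'\in h_i+\n^{s+1}$ outside the minimal primes of $(h_1',\ldots,h_{i-1}')$. This is possible: those primes have height less than $g$, so some $y\in\n$ avoids them all, and then each contains at most one of the elements $h_i+y^p$ with $p>s$. The $h_i'$ form a system of parameters, hence a regular sequence, and they generate an ideal $J'\subseteq J+\n^{s+1}$.

Write $h_i'=\sum_jb_{ij}'x_j$ with $b_{ij}'\equiv b_{ij}$ modulo $\n^s$. Then $\det(b_{ij}')\notin J+\n^s$, while by Cramer's rule $\det(b_{ij}')$ lies in the socle of $P/J'$. This ring is artinian and Gorenstein, so its socle is contained in every nonzero ideal. It follows that $J+\n^s=J'$. Now $\n^s\subseteq J+\n^{s+1}$, so $\n^s\subseteq J$ by Nakayama's lemma, and $J=J'$.
\end{proof}

We can now prove Theorem~\ref{thmA}, restated in terms of codimension.

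\begin{theorem}\label{t_main}
The codimension $c$ of $\V_R(M)$ satisfies
\[
c\les\varepsilon_1(R)-\depth(R)\,,
\]
with equality only if $R$ is complete intersection. Moreover $\m^cR\neq0$, so that $c\les\ell\ell_R(R)-1$ when $R$ is artinian.
\end{theorem}

\begin{proof}
Set $\overline{R}=R/(x_{g+1},\ldots,x_r)$, and let $\overline{K}$ be the Koszul complex on $x_1,\ldots,x_g$ over $\overline{R}$. Since $x_{g+1},\ldots,x_r$ is regular on $R$, the map of dg algebras $K^R\to\overline{K}$ killing $x_j$ and $t_j$ for $j>g$ is a quasi-isomorphism. By \ref{c_quism} and Proposition~\ref{p_key}, the image $\overline{\omega}$ of $\omega$ is not a boundary in $C_c(\overline{K})$. In particular,
\[
0\neq\overline{\omega}\in\m^c\overline{K}_c=\m^c\textstyle\bigwedge^c\overline{R}^{\,g}\,.
\]
Hence $c\les g$ and $\m^cR\neq0$.

If $c=g$, then $\overline{\omega}=\det(a_{ij})_{i,j\les g}\,t_1\cdots t_g$, so this determinant is nonzero in $\overline{R}$. Apply Lemma~\ref{l_wiebe} to $P=Q/(x_{g+1},\ldots,x_r)$, the ideal $J=IP$, and the images of $f_1,\ldots,f_g$. It shows that $\overline{R}$ is complete intersection. As $\overline{R}$ is the quotient of $R$ by a regular sequence, $R$ is complete intersection as well \cite[Theorem~2.3.4]{Bruns/Herzog}.
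\end{proof}

\section{The LS category and levels}\label{s_cat}

In \cite[Theorem~2.7 and Corollary~2.8]{BGP:2024} the codimension of $\V_R(M)$ is bounded by two finer invariants. Each of those bounds follows directly from Proposition~\ref{p_key}, with no need to compare the two invariants to one another.

\begin{chunk}
Let $Q[X]\xrightarrow{\simeq}R$ be a minimal model, that is, a minimal semifree dg algebra resolution over $Q$, and set $A=k\otimes_QQ[X]$. The \textbf{LS category} $\cat(R)$ is the least $m$ for which the projection $A\to A/(X)^{m+1}$ factors, through maps of dg algebras, as a map admitting a left inverse followed by a quasi-isomorphism.
\end{chunk}

\begin{chunk}\label{c_level}
In the derived category $\D(K^R)$, let $\thick^0k=\{0\}$, and let $\thick^1k$ consist of the retracts of finite sums of shifts of $k$. Inductively, $\thick^lk$ consists of the retracts of objects $L$ that fit in an exact triangle $L'\to L\to L''\to$ with $L'\in\thick^1k$ and $L''\in\thick^{l-1}k$. The \textbf{level} $\level^k_{K^R}L$ is the least $l$ with $L\in\thick^lk$.
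\end{chunk}

These factorizations and triangles persist under the flat base changes made in \ref{s_notation} and \ref{c_infinite}. Neither invariant increases, so our reductions remain harmless.

\begin{proposition}
There are inequalities
\[
\codim\V_R(M)\les\cat(R)\quad\text{and}\quad\codim\V_R(M)+1\les\level^k_{K^R}(K^R\otimes_RM)\,.
\]
\end{proposition}

\begin{proof}
Choose $e_i\in Q[X]_1$ with $\del e_i=f_i$. The quasi-isomorphisms of dg algebras
\[
K^R\xleftarrow{\ \simeq\ }K\otimes_QQ[X]\xrightarrow{\ \simeq\ }A
\]
send the cycles $z_i-e_i$ to $z_i$ and to $-e_i$, respectively. Form $C_c$ using these cycles. By \ref{c_quism} and Proposition~\ref{p_key}, the class of $e_1\cdots e_c$ in $\HH(C_c(A))$ is nonzero. If $\cat(R)=m$, then $A\to A/(X)^{m+1}$ induces an injection on $\HH(C_c(-))$, again by \ref{c_quism}. Thus $e_1\cdots e_c\notin(X)^{m+1}$, and $c\les m$.

The second inequality follows by the usual ghost lemma argument; compare \cite{KLS}. By \ref{c_quism} the $F_j\coloneqq\HH(C_j(-))$ are homological functors on $\D(K^R)$. The natural transformations $z_j\colon F_{j-1}\to F_j$ vanish on $\thick^1k$, since $z_j$ acts as zero on $k$. By induction, the composite $F_0\to F_l$ vanishes on $\thick^lk$. Indeed, for a triangle as in \ref{c_level}, the image of $F_0(L)$ in $F_{l-1}(L)$ maps to zero in $F_{l-1}(L'')$, so it comes from $F_{l-1}(L')$ and is killed by $z_l$; and vanishing passes to retracts. Proposition~\ref{p_key} says that $F_0(N)\to F_c(N)$ is nonzero. Hence $N$, which is a shift of $K^R\otimes_RM$, is not in $\thick^ck$.
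\end{proof}

\section{The realizability problem for the origin}\label{s_realizability}

For rings containing a field, Bruns proved that any product of more than $\height I$ cycles of degree one is a boundary in $K^R$ \cite{Bruns}. To deduce Theorem~\ref{thmB} from Proposition~\ref{p_key} we need the analogous statement for $\omega$ in $C_c(K^R)$. We obtain it by Hochster's method of factoring $R\to k$ through a big Cohen-Macaulay module.

\begin{chunk}\label{c_bigCM}
By theorems of Hochster \cite{Hochster} and Andr\'e \cite{Andre}, there is an $R$-module $B$, not necessarily finitely generated, such that $\m B\neq B$ and some system of parameters of $R$ is a regular sequence on $B$. In particular $\HH^i_\m(B)=0$ for $i<\dim R$.

The \v{C}ech complex on $x_1,\ldots,x_r$ is, up to a shift, a flat resolution of the injective hull $W$ of $k$ over $Q$, so $\HH^{r-i}_\m(B)\cong\Tor^Q_i(B,W)$. As $Q$ is complete, the Matlis dual of this module is $\Ext^i_Q(B,Q)$. Therefore
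\[
\Ext^i_Q(B,Q)=0\quad\text{for}\quad i>r-\dim R=\height I\,.
\]
\end{chunk}

The next result is Theorem~\ref{thmB}.

\begin{theorem}
One has $\codim\V_R(M)\les\height I$. In particular, if $\V_R(M)$ is the origin then $R$ is complete intersection.
\end{theorem}

\begin{proof}
Let $E'=Q[e_1,\ldots,e_c]\subseteq E$ be the Koszul complex on $f_1,\ldots,f_c$. The construction of \eqref{e_hom} applies verbatim to $E'$. Combined with the self-duality of $K$, it gives an isomorphism
\[
\Ext^{r-c}_{E'}(k,L)\cong\HH_c(C_c(K\otimes_QL))
\]
that is natural in the dg $E'$-module $L$, where $C_c$ is formed with the cycles $z_i-e_i$. The cycle $(z_1-e_1)\cdots(z_c-e_c)$ of $C_c(K\otimes_QE')$ maps to $\omega$ in $C_c(K^R)$. So by Proposition~\ref{p_key}, the map
\begin{equation}\label{e_socle}
\Ext^{r-c}_{E'}(k,E')\longrightarrow\Ext^{r-c}_{E'}(k,R)
\end{equation}
induced by $E'\to R$ is nonzero.

Consider the functor $(-)^*=\RHom_Q(-,Q)$ on $\D(E')$. One has $k^*\simeq\shift^{-r}k$ and $(E')^*\simeq\shift^{-c}E'$. By adjunction, the source of \eqref{e_socle} is
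\[
\Hom_{\D(E')}(k^*,(E')^*)\cong\Hom_{\D(Q)}(k^*,Q)\cong k\,.
\]
It is generated by the dual $\eta^*$ of the augmentation $\eta\colon E'\to k$, because $\eta^*\neq0$ by biduality for perfect complexes over $Q$. Hence the composite
\[
k^*\xrightarrow{\ \eta^*\ }(E')^*\simeq\shift^{-c}E'\longrightarrow\shift^{-c}R
\]
is nonzero in $\D(E')$.

Take $B$ as in \ref{c_bigCM}, an element $b\in B\smallsetminus\m B$, and an $R$-linear map $B\to k$ sending $b$ to $1$. Then $\eta$ factors as $E'\to R\xrightarrow{\,b\,}B\to k$. So $\eta^*$ factors through $B^*$, and there is a nonzero morphism $B^*\to\shift^{-c}R$ in $\D(E')$. By \ref{c_bigCM} the homology of $B^*$ lies in degrees at least $-\height I$. Since $E'$ is nonnegatively graded, $B^*$ has a semifree resolution concentrated in those degrees. This resolution has a nonzero chain map to $\shift^{-c}R$, which lives in degree $-c$, and so $c\les\height I$.

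If $\V_R(M)$ is the origin then $c=n$. Thus $I$ is generated by at most $\height I$ elements, and $R$ is complete intersection.
\end{proof}

\begin{thebibliography}{ABIM10}

\bibitem[AB00]{Avramov/Buchweitz}
L.~L. Avramov and R.-O. Buchweitz.
Homological algebra modulo a regular sequence with special attention to codimension two.
{\em J. Algebra}, 230(1):24--67, 2000.

\bibitem[ABIM10]{ABIM}
L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller.
Homology of perfect complexes.
{\em Adv. Math.}, 223(5):1731--1781, 2010.

\bibitem[And18]{Andre}
Y.~Andr\'e.
La conjecture du facteur direct.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 127:71--93, 2018.

\bibitem[Ass59]{Assmus}
E.~F. Assmus, Jr.
On the homology of local rings.
{\em Illinois J. Math.}, 3:187--199, 1959.

\bibitem[Avr89]{Avramov:1989}
L.~L. Avramov.
Modules of finite virtual projective dimension.
{\em Invent. Math.}, 96(1):71--101, 1989.

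\bibitem[Ber07]{Bergh}
P.~A. Bergh.
On support varieties for modules over complete intersections.
{\em Proc. Amer. Math. Soc.}, 135(12):3795--3803, 2007.

\bibitem[BGP24]{BGP:2024}
B.~Briggs, E.~Grifo, and J.~Pollitz.
Bounds on cohomological support varieties.
{\em Trans. Amer. Math. Soc. Ser. B}, 11, 2024. arXiv:2210.15574.

\bibitem[BGP25]{BGP:2025}
B.~Briggs, E.~Grifo, and J.~Pollitz.
The embedded deformation problem for monomial ideals.
arXiv:2506.10827, 2025.

\bibitem[BH86]{Bogvad/Halperin}
R.~B{\o}gvad and S.~Halperin.
On a conjecture of Roos.
In {\em Algebra, algebraic topology and their interactions}, volume 1183 of {\em Lecture Notes in Math.}, pages 120--127. Springer, 1986.

\bibitem[BH98]{Bruns/Herzog}
W.~Bruns and J.~Herzog.
{\em Cohen-Macaulay rings}.
Cambridge University Press, revised edition, 1998.

\bibitem[Bru93]{Bruns}
W.~Bruns.
On the Koszul algebra of a local ring.
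{\em Illinois J. Math.}, 37(2):278--283, 1993.

\bibitem[Gul74]{Gulliksen}
T.~H. Gulliksen.
A change of ring theorem with applications to Poincar\'e series and intersection multiplicity.
{\em Math. Scand.}, 34:167--183, 1974.

\bibitem[Hoc75]{Hochster}
M.~Hochster.
{\em Topics in the homological theory of modules over commutative rings}, volume~24 of {\em CBMS Regional Conference Series in Mathematics}.
Amer. Math. Soc., 1975.

\bibitem[Jor02]{Jorgensen}
D.~A. Jorgensen.
Support sets of pairs of modules.
{\em Pacific J. Math.}, 207(2):393--409, 2002.

\bibitem[KLS25]{KLS}
A.~Kekkou, J.~C. Letz, and M.~Stephan.
Regular sequences for triangulated categories.
arXiv:2509.09941, 2025.

\bibitem[KS18]{Kustin/Sega}
A.~R. Kustin and L.~M. \c{S}ega.
The structure of quasi-complete intersection ideals.
arXiv:1809.11094, 2018.

\bibitem[Pol19]{Pollitz:2019}
J.~Pollitz.
The derived category of a locally complete intersection ring.
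{\em Adv. Math.}, 354:106752, 2019.

\bibitem[Pol21]{Pollitz:2021}
J.~Pollitz.
Cohomological supports over derived complete intersections and local rings.
{\em Math. Z.}, 299(3-4):2063--2101, 2021.

\bibitem[Tat57]{Tate}
J.~Tate.
Homology of Noetherian rings and local rings.
{\em Illinois J. Math.}, 1:14--27, 1957.

\bibitem[Wie69]{Wiebe}
H.~Wiebe.
\"Uber homologische Invarianten lokaler Ringe.
{\em Math. Ann.}, 179:257--274, 1969.

\end{thebibliography}

\end{document}
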